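\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm,float,algorithm,algpseudocode}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\y}{\bm{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Stochastic collocation with random points]{Near-optimal convergence of stochastic collocation with random points and finite elements}
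\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study elliptic equations whose diffusion coefficient depends on finitely or infinitely many bounded random parameters. We prove that $O(n)$ finite element solves at independent random points approximate the solution, uniformly in the parameter, to within a power $\theta$ of the best error of any $n$-dimensional space. For finitely many parameters and for smooth random fields, $\theta<1$ is arbitrary. For algebraically decaying expansions we find the optimal exponent, which no adaptive rule based on the computed solutions can improve on the corresponding class of holomorphic maps. In the mean square, neither adaptive collocation points nor parameter-dependent meshes improve the algebraic rate of convergence. The main tool is a propagation of smallness inequality for holomorphic functions of infinitely many variables.
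\end{abstract}

\maketitle

\section{Introduction}
Many models in science and engineering lead to partial differential equations whose coefficients depend on a large or infinite number of random parameters. Stochastic collocation treats such a problem by calling a deterministic solver at finitely many parameter values and combining the resulting \emph{snapshots}. Every call is expensive. The main questions are therefore where to place the collocation points and which mesh to use at each of them. Good answers are generally expected to depend on the solution, so that they have to be found adaptively.

We show that, as far as rates of convergence are concerned, independent random points come very close to the best possible choice. Let $\delta_n$ be the smallest mean-square error with which an $n$-dimensional space of functions of the spatial variable approximates the solution $u$. This number bounds from below the error of every linear combination of $n$ snapshots, of every stochastic Galerkin approximation with $n$ modes, and of every reduced basis of dimension $n$. We prove that, with high probability, the span of $O(n)$ random snapshots contains a computable space $W_n$ of dimension at most $n$ with
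\begin{equation}\label{eq:intro}
\sup_{\y}\,\dist\big(u(\y),W_n\big)\le C\,\delta_n^{\,\theta}.
\end{equation}
Any $\theta<1$ is allowed if there are finitely many parameters, or if the expansion of the coefficient decays faster than algebraically. For algebraic decay we determine the best possible $\theta$. In the mean square, every algebraic rate of $\delta_n$ is attained up to an arbitrarily small loss, as soon as the expansion converges absolutely and uniformly. These statements hold for each individual problem. We prove the same estimates for non-intrusive surrogates, which include everything an adaptive sparse grid can produce. We also show that the overlay of a few meshes, each adapted to one random point, is a good mesh for the whole parameter domain.

\bigskip

Adaptive sparse grids go back to~\cite{GG} and were applied to parametric PDEs in~\cite{CCS14}. Guignard and Nobile~\cite{GN} introduced a reliable residual estimator. Convergence of the resulting algorithms was proved by Feischl and Scaglioni~\cite{FS}, who include mesh refinement, and by Eigel, Ernst, Sprungk and Tamellini~\cite{EEST}; see~\cite{BSav} for hierarchical estimators. Meshes that depend on the collocation point are used in~\cite{LSS,FS,BSil}. The work~\cite{FS} is our starting point. It leaves open the rate in terms of the number of collocation points, and it reports the unexpected observation that one common mesh performs better than individual meshes.

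The benchmark $\delta_n$ and its uniform counterpart, the Kolmogorov width, can decay much faster than the error of polynomial approximation~\cite{BC}. Sets of $2n$ snapshots that realize the Kolmogorov width up to a factor two always exist~\cite{NU}. Greedy algorithms find snapshots with the optimal rate~\cite{BCDDPW,DPW}, but they maximize a residual over the parameter domain in each step. In~\cite{CDDN} this search is restricted to large random training sets, with some loss in the rate. For one parameter, a priori estimates are given in~\cite{HT}. In practice one often just draws the points at random. The available bounds for this procedure either contain a Monte Carlo term, which limits the rate however fast $\delta_n$ decays~\cite{BHKS,Lan}, or assume that the random solution is sub-Gaussian relative to its own covariance~\cite{RW}.

Random points are also used for least-squares polynomial approximation. With uniformly distributed points, stability on an $n$-dimensional space may require of order $n^2$ samples~\cite{CDL}. Almost linear sample sizes are obtained with densities tailored to a known space~\cite{CM,KU}. For nonlinear formats such as tensor networks, the known stability conditions can be as demanding as for the full tensor space~\cite{EST}. Closest to our results are~\cite{AB,ADM}, where Monte Carlo points are shown to attain the \emph{worst-case} algebraic rates of classes of holomorphic functions. We are not aware of an earlier comparison of the type~\eqref{eq:intro} with the best approximation of the individual solution.

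\bigskip

The proof has two parts. First, $O(n)$ random samples force the error to be small outside a set of small but fixed measure. This needs no regularity and follows the small-ball method~\cite{KM}. Second, the error is a bounded holomorphic function of the parameter, and such a function cannot be large on the exceptional set alone. In finite dimensions this is the theme of Remez-type inequalities~\cite{BG,CW,NSV}, and we borrow from~\cite{BG} the idea of restricting the function to rays through the point of interest. The new ingredient is Theorem~\ref{thm:prop}(B), which controls the uniform norm in infinitely many variables with the optimal exponent. A related trade-off between accuracy and linear oversampling, for equispaced points in one variable, appears in~\cite{AS}.

Sections~\ref{sec:model}--\ref{sec:algo} introduce the problem, the approximations and the algorithm. Section~\ref{sec:param} contains the propagation of smallness, the main result (Theorem~\ref{thm:main} and Corollary~\ref{cor:main}) and the matching lower bound. Section~\ref{sec:full} treats the fully discrete algorithm and its single mesh version. The last section summarizes the results and their limits.

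\subsection{Problem statement}\label{sec:model}
Let $D\subset\R^d$ be a bounded Lipschitz polytope and $V:=H^1_0(D)$ with $\norm{v}:=\norm{\nabla v}_{L^2(D)}$. Let $N\in\N\cup\{\infty\}$ and $\Gamma:=[-1,1]^N$ with the product topology. The coefficient is
\[
a(\y,x)=a_0(x)+\sum_{j=1}^N y_ja_j(x),\qquad 0<a_{\min}\le a(\y,x)\le a_{\max}<\infty,
\]
where $\sum_j|a_j|$ converges in $L^\infty(D)$. For $f\in L^2(D)$, the solution $u\colon\Gamma\to V$ is defined by
\begin{equation}\label{eq:pde}
\int_D a(\y)\nabla u(\y)\cdot\nabla v\,dx=\int_D fv\,dx\qquad\text{for all }v\in V,\ \y\in\Gamma .
\end{equation}
We scale $f$ so that $\norm{f}_{V'}\le a_{\min}/2$.

The points are drawn from the product measure $\rho$ on $\Gamma$ whose factors all have the density $\rho_1$. We consider two densities and label them by a number $\gamma$:
\[
\rho_1(t)=\tfrac12\quad(\gamma=1)\qquad\text{or}\qquad\rho_1(t)=\tfrac{15}{16}(1-t^2)^2\quad(\gamma=2).
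\]
The norms $\norm{\cdot}_{L^q}$ refer to $\rho$. For continuous functions, $\norm{\cdot}_{L^\infty}$ is the maximum over $\Gamma$. Hence the uniform estimates below apply whatever the actual law of the parameters is.

The parametric analysis uses only the following property of $u$.

\begin{definition}
Let $\bm\tau=(\tau_j)$ be a sequence of positive numbers. The class $\cA=\cA(\bm\tau)$ consists of the continuous maps $F$ from $\Gamma$ into a separable real Hilbert space such that, for every finite $N'\le N$, the function $F(y_1,\dots,y_{N'},0,0,\dots)$ extends holomorphically, with norm at most one, to
\[
\Sigma:=\{\bm z\in\C^{N'}:\ \dist(z_j,[-1,1])<\tau_j\text{ for all }j\}.
\]
\end{definition}

If $F,G\in\cA$ have the same target space and $Q$ is a linear map with $\norm{Q}\le1$, then $QF$ and $(F-G)/2$ belong to $\cA$. If
\begin{equation}\label{eq:tau}
\sum_j\tau_j|a_j(x)|\le a_{\min}/2\qquad\text{a.e.\ in }D,
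\end{equation}
then $\operatorname{Re}a(\bm z)\ge a_{\min}/2$ on $\Sigma$, and the Lax--Milgram lemma gives $u\in\cA$; see~\cite{CD}. The solutions of many non-affine and nonlinear problems also belong to a multiple of $\cA$~\cite{CCS15}. We distinguish three cases, where $\tau_0,\alpha>0$.
\begin{itemize}
\item[(A)] $N<\infty$ and $\tau_j\ge\tau_0$. For~\eqref{eq:pde} we may always take $\tau_j=\tau_0=a_{\min}/(2a_{\max})$.
\item[(B)] $\tau_j\ge\tau_0j^\alpha$. For~\eqref{eq:pde} this can be arranged if $\sum_jj^\alpha|a_j|\in L^\infty(D)$. It can be arranged for \emph{every} $\alpha$ if $N$ is finite, or if $\norm{a_j}_{L^\infty(D)}$ decays faster than any power of $j$.
\item[(C)] $\bm\tau$ is a fixed infinite sequence with $\tau_j\to\infty$. For~\eqref{eq:pde} this can always be arranged. Indeed, choose $j_1<j_2<\dots$ with $\sum_{j\ge j_k}|a_j|\le4^{-k}$, put $j_0:=1$, and let $\tau_j$ be a small multiple of $2^k$ for $j_k\le j<j_{k+1}$.
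\end{itemize}

\subsection{The random collocation approximations}
Let $\y^1,\dots,\y^m$ be independent with law $\rho$, and let $U_1,\dots,U_m\in V$ satisfy
\begin{equation}\label{eq:tol}
\norm{u(\y^i)-U_i}\le\eps\qquad\text{for }i=1,\dots,m.
\end{equation}
Typically, $U_i$ is computed by an adaptive finite element method on its own mesh. Nothing else is assumed about the errors in~\eqref{eq:tol}. We write
\[
\norm{h}_m^2:=\frac1m\sum_{i=1}^m\norm{h(\y^i)}^2,\qquad\norm{U-h}_m^2:=\frac1m\sum_{i=1}^m\norm{U_i-h(\y^i)}^2 .
\]

\subsubsection{Approximation in the span of the snapshots}
The benchmark is
\[
\delta_n:=\min_{W\subset V,\ \dim W\le n}\norm{\dist(u,W)}_{L^2}.
\]
The minimum is attained by the Karhunen--Lo\`eve space of $u$, and $\delta_n$ is at most the Kolmogorov $n$-width of $u(\Gamma)$. Let $W_n\subset\operatorname{span}\{U_1,\dots,U_m\}$ minimize $\sum_i\dist(U_i,W)^2$ among all spaces $W$ of dimension at most $n$. This is the \emph{proper orthogonal decomposition} (POD) space, obtained from the leading eigenvectors of the Gram matrix of the snapshots. By C\'ea's lemma, the Galerkin solution of~\eqref{eq:pde} in $W_n$ has error at most $(a_{\max}/a_{\min})^{1/2}\dist(u(\y),W_n)$.

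\subsubsection{Non-intrusive approximation}
An \emph{$(n,B)$-library} $\cL$ is a collection of at most $e^B$ linear spaces $\cF$ of square integrable functions $\Gamma\to\R$, each of dimension at most $n$. Its benchmark is
\[
\sigma_\cL:=\min_{\cF\in\cL}\ \min_{h\in\cF\otimes V}\norm{u-h}_{L^2}.
\]
Let $h_\cL$ minimize $\norm{U-h}_m$ over all $h\in\cF\otimes V$ and $\cF\in\cL$. This least-squares fit may be poor on a small part of $\Gamma$, so we correct it. Given $T,\beta>0$, let $u_\cL$ be any $V$-valued element of $\cA$ with
\begin{equation}\label{eq:repair}
\rho\big(\norm{u_\cL-h_\cL}>T\big)\le\beta/2,
\end{equation}
and let $u_\cL:=0$ if there is none. If $h_\cL\in\cA$, we may take $u_\cL=h_\cL$. Neither step uses the PDE or further solves.

\begin{example}\label{ex:lib}
A nested sparse grid with $n$ points produces a polynomial whose exponents form a downward closed subset of $\N_0^N$ with $n$ elements. Join each nonzero exponent to the one obtained by lowering its first nonzero entry. This identifies the set with a rooted subtree of the $N$-ary tree, so there are at most $\binom{Nn}{n}\le(eN)^n$ such sets. With $B=n\log(eN)$ we obtain a library for which $\sigma_\cL$ is at most the error of \emph{every} such sparse grid, including those produced by the algorithms in~\cite{GG,CCS14,GN,FS,EEST}. If the variables are activated in their natural order, then $N$ may be replaced by $n$, also when $N=\infty$.

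More generally, suppose that a method returns $\sum_{k\le n}\varphi_k(\y)v_k$ with $v_k\in V$, where the functions $\varphi_k$ are specified by $B$ bits in total. Its possible outputs form an $(n,B)$-library, whether or not the method is adaptive or intrusive. This covers low-rank tensors and neural networks stored in finite precision.
\end{example}

\subsection{The random collocation finite element algorithm}\label{sec:algo}
The algorithm depends on the class $\cA$ only through the following notion.

\begin{definition}
Let $0<\eps\le1$. A triple $(\beta,\theta,q)\in(0,1]^2\times\{2,\infty\}$ is \emph{admissible at level $\eps$} if, for all $F\in\cA$ and all $t\ge\eps$,
\[
\rho\big(\norm{F}>t\big)\le\beta\qquad\Longrightarrow\qquad\norm{F}_{L^q}\le2t^\theta .
\]
\end{definition}

Admissible triples are constructed in Theorem~\ref{thm:prop}. Below, $p\in(0,1)$ is a failure probability and $C_1$ is a sufficiently large absolute constant.

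\begin{algorithm}[H]
\caption{$W\leftarrow$ \texttt{RCFE}$(\eps,\beta,p)$}\label{algo}
\begin{algorithmic}[1]
\State $T:=272\,\eps/\sqrt\beta$
\For{$\ell=0,1,2,\dots$}
\State $m_\ell:=\lceil C_12^\ell\beta^{-1}\log(2/\beta)\log(2/p)\rceil$
\State draw $m_\ell$ new points from $\rho$ and compute snapshots with accuracy $\eps$
\State $W:=$ the POD space of these snapshots for $n=2^\ell$
\State draw $m_\ell$ new test points from $\rho$ and compute snapshots $U_i'$ with accuracy $\eps$
\If{$\#\{i:\dist(U_i',W)>T+\eps\}\le\frac34\beta m_\ell$}
\State \Return $W$
\EndIf
\EndFor
\end{algorithmic}
\end{algorithm}

The algorithm has no parametric error estimator, no marking step and no search over $\Gamma$. The data only decide when it stops.

\section{Convergence of the parametric approximation}\label{sec:param}
\subsection{Preliminary results}
\subsubsection{Moving a random point towards a given point}
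\begin{lemma}\label{lem:move}
Let $N<\infty$, $\bm x\in\Gamma$, $\bm s\in[0,1)^N$, and let $\bm Y$ have law $\rho$. Put $Z_j:=(1-s_j)Y_j+s_jx_j$. Suppose that, for some $J\ge0$, we have $s_j\le1/2$ for $j>J$ and $\sum_{j>J}s_j^\gamma\le1$. Then, with an absolute constant $C_0$,
\[
\mathbb P(\bm Z\in A)\le C_0\prod_{j\le J}(1-s_j)^{-3/2}\,\rho(A)^{1/2}\qquad\text{for all Borel sets }A\subset\Gamma .
\]
\end{lemma}
\begin{proof}
Let $\rho_{x,s}$ be the density of $(1-s)Y_1+sx$, that is, $\rho_{x,s}(t)=\rho_1(t')/(1-s)$ with $t=(1-s)t'+sx$. We claim that
\begin{equation}\label{eq:chi}
\rho_{x,s}\le(1-s)^{-3}\rho_1,\qquad\text{and}\qquad\int_{-1}^1\frac{\rho_{x,s}^2}{\rho_1}\le1+Cs^\gamma\quad\text{if }s\le\tfrac12 .
\end{equation}
For $\gamma=1$ the first bound is clear, and the integral equals $1/(1-s)\le1+2s$. For $\gamma=2$, the function $\psi:=\sqrt{\rho_1}$ is concave on $[-1,1]$. Thus $\psi(t)\ge(1-s)\psi(t')$, which gives the first bound. Moreover, $\psi$ extended by zero is Lipschitz on $\R$, and $|t-t'|\le4s$ for $|t|\le1$ and $s\le1/2$. Hence $|\sqrt{\rho_{x,s}}-\sqrt{\rho_1}|\le Cs$ on $[-1,1]$, and
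\[
\int\frac{\rho_{x,s}^2}{\rho_1}-1=\int\frac{(\rho_{x,s}-\rho_1)^2}{\rho_1}\le(1+\sqrt8)^2\int\big(\sqrt{\rho_{x,s}}-\sqrt{\rho_1}\big)^2\le Cs^2 .
\]
By~\eqref{eq:chi} and independence, the density of $\bm Z$ with respect to $\rho$ has squared $L^2$-norm at most $e^C\prod_{j\le J}(1-s_j)^{-3}$. The Cauchy--Schwarz inequality gives the assertion.
\end{proof}

\subsubsection{Two inequalities for subharmonic functions}
We use three standard facts of potential theory~\cite{AG}: the minimum principle, the symmetry of the Green function, and the fact that a nonnegative superharmonic function on a bounded domain is an increasing limit of Green potentials. The function $v\equiv-\infty$ is allowed below.

\begin{lemma}\label{lem:sub}
\begin{itemize}
\item[(i)] If $v\le0$ is subharmonic on $\{|w|<S\}$ with $S\ge2$, then
\[
\frac1{2\pi}\int_0^{2\pi}v(e^{i\phi})\,d\phi\le\Big(1+\frac3{\log S}\Big)^{-1}\int_0^1v(w)\,dw .
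\]
\item[(ii)] If $v\le0$ is subharmonic on $\{\dist(s,[0,1])<\tau_0/2\}$ and $0<h\le1/2$, then
\[
v(1)\le\frac{c}{\log(1/h)}\cdot\frac1h\int_0^hv(s)\,ds,
\]
where $c>0$ depends only on $\tau_0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Omega$ be the respective domain, $g$ its Green function, and $G^\mu:=\int g(\cdot,w)\,d\mu(w)$. Let $\mu$ be the normalized length measure on a compact segment $I\subset\Omega$, and let $\nu$ be a probability measure with compact support in $\Omega$. For $\vartheta>0$ we have
\begin{equation}\label{eq:dom}
G^\nu\ge\vartheta G^\mu\ \text{ on }I\qquad\Longrightarrow\qquad\int v\,d\nu\le\vartheta\int v\,d\mu .
\end{equation}
Indeed, $G^\mu$ is continuous, harmonic off $I$ and zero on $\partial\Omega$. The minimum principle on $\Omega\setminus I$ therefore extends the hypothesis to all of $\Omega$. If $-v=G^\zeta$ for a measure $\zeta\ge0$, symmetry gives
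\[
-\int v\,d\nu=\int G^\nu d\zeta\ge\vartheta\int G^\mu d\zeta=-\vartheta\int v\,d\mu .
\]
The general case follows by monotone convergence.

For (i), take $I=[0,1]$ and the uniform measure $\nu$ on the unit circle. Then $G^\nu=\log S$ on $I$. Since $g(z,w)\le\log(2S/|z-w|)$, we have $G^\mu\le\log S+1+2\log2\le\log S+3$ on $I$.

For (ii), take $I=[0,h]$ and the point mass $\nu$ at $1$. Then $G^\nu=g(\cdot,1)\ge c$ on $[0,1]$. Since $g(z,w)\le\log(\operatorname{diam}\Omega/|z-w|)$, we have $G^\mu\le C\log(1/h)$ on $I$. Both constants depend only on $\tau_0$.
\end{proof}

\subsubsection{Moments of polynomials}
The next lemma is a hypercontractive inequality, proved by the argument of Bonami~\cite{Bon}. The orthonormal polynomials $L_k$ of $\rho_1$ are Jacobi polynomials and satisfy $\norm{L_k}_{L^\infty}\le C(k+1)^3$.

\begin{lemma}\label{lem:hyper}
There is an absolute constant $\Lambda>1$ such that every Hilbert-valued polynomial $P$ of total degree at most $r$, in any number of variables, satisfies $\norm{P}_{L^4}\le\Lambda^r\norm{P}_{L^2}$.
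\end{lemma}
\begin{proof}
Choose $\Lambda$ with $\sum_{k\ge1}\Lambda^{-2k}\norm{L_k}_{L^\infty}^2\le1/4$. For real $c_k$, put $b^2:=\sum_{k\ge1}c_k^2$ and $g:=\sum_{k\ge1}c_k\Lambda^{-k}L_k$. Then $g$ has mean zero and $|g|\le b/2$, so
\[
\norm{c_0+g}_{L^4}^4\le c_0^4+\tfrac32c_0^2b^2+\tfrac12|c_0|b^3+\tfrac1{16}b^4\le(c_0^2+b^2)^2 .
\]
Thus $L_k\mapsto\Lambda^{-k}L_k$ is a contraction from $L^2$ to $L^4$. By Minkowski's integral inequality, so are its tensor powers. This proves the scalar case. If $P_i$ are the coordinates of $P$ in an orthonormal basis, then $\norm{P}_{L^4}^2\le\sum_i\norm{P_i}_{L^4}^2$, which gives the general case.
\end{proof}

\subsubsection{A sampling estimate without regularity}
Let $\rho_m$ be the empirical measure of $\y^1,\dots,\y^m$. We use Vapnik's relative deviation inequality~\cite{AST}: if a class of sets cuts out at most $\Pi$ different subsets of any $2m$ points, then
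\begin{equation}\label{eq:vc}
\mathbb P\Big(\rho(A)-\rho_m(A)>x\sqrt{\rho(A)}\ \text{ for some $A$ in the class}\Big)\le4\,\Pi\,e^{-mx^2/4}\qquad\text{for }x>0 .
\end{equation}

\begin{lemma}\label{lem:sample}
Let $\cF$ be a space of measurable functions $\Gamma\to\R$ of dimension at most $n$, and let $\beta,p\in(0,1]$. If $m\ge C\beta^{-1}(n\log(2/\beta)+\log(2/p))$ with a suitable absolute constant $C$, then, with probability at least $1-p$,
\[
\rho\big(\norm{h}>t\big)\le\beta+8\,\norm{h}_m^2/t^2\qquad\text{for all }h\in\cF\otimes V\text{ and all }t>0 .
\]
\end{lemma}
\begin{proof}
The sets $\{\varphi>1\}$, $\varphi\in\cF$, have VC dimension at most $n$. By Sauer's lemma, the sets $A=\{|\varphi|>1\}$ therefore admit $\Pi=(2em/n)^{2n}$. For $x^2=\beta/4$ and $C$ large, the right-hand side of~\eqref{eq:vc} is at most $p$. Outside this event, $x\sqrt{\rho(A)}\le(x^2+\rho(A))/2$ yields $\rho(A)\le2\rho_m(A)+\beta/4$. By scaling and Chebyshev's inequality for $\rho_m$,
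\[
\rho(|\varphi|>t)\le\beta/4+2\norm{\varphi}_m^2/t^2\qquad\text{for all }\varphi\in\cF,\ t>0 .
\]
A given $h\in\cF\otimes V$ takes its values in a finite-dimensional subspace of $V$. Let $\xi$ be a standard Gaussian vector in this subspace. Apply the last inequality to $\varphi=\langle h,\xi\rangle\in\cF$ and average over $\xi$. On the right, the mean of $\norm{\varphi}_m^2$ is $\norm{h}_m^2$. On the left, $\norm{h(\y)}>t$ implies that $|\varphi(\y)|>t$ with probability more than $1/4$.
\end{proof}

\subsection{Propagation of smallness}
\begin{theorem}\label{thm:prop}
Let $0<\eps\le1$. In the three cases of Section~\ref{sec:model}, the following triples are admissible at level $\eps$.
\begin{itemize}
\item[(A)] $(\beta,\ c/\log(2N),\ \infty)$, where $\beta>0$ is an absolute constant and $c>0$ depends only on $\tau_0$.
\item[(B)] $(\beta,\ \theta,\ \infty)$ for every
\[
0<\theta<\frac{\alpha}{\alpha+1/\gamma},
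\]
where $\beta>0$ depends only on $\theta$, $\alpha$ and $\tau_0$.
\item[(C)] $(c\,\eps^\eta,\ 1,\ 2)$ for every $\eta>0$, where $c>0$ depends only on $\eta$ and $\bm\tau$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $F\in\cA$, $t\ge\eps$, and suppose that $A:=\{\norm{F}>t\}$ satisfies $\rho(A)\le\beta$. We may assume $t<1$. We may also assume $N<\infty$. Indeed, for $N=\infty$ the truncations of $F$ converge uniformly on the compact set $\Gamma$. For each $t'>t$ they eventually satisfy the hypothesis with $t'$, and the constants below do not depend on $N$ in cases (B) and (C). Throughout, $\bm Y$ has law $\rho$. The function $\log\norm{F}$ is plurisubharmonic and nonpositive on $\Sigma$.

\medskip
\emph{Case (A).} Fix $\bm x\in\Gamma$. Since $|x_j-Y_j|\le2$, Lemma~\ref{lem:sub}(ii) applies to $v(s):=\log\norm{F(\bm Y+s(\bm x-\bm Y))}$. We take $h=1/(2N)$. For $0\le s\le h$, Lemma~\ref{lem:move} with $J=0$ shows that $\bm Y+s(\bm x-\bm Y)$ lies in $A$ with probability at most $C_0\sqrt\beta$. Choose $\beta$ so that this is at most $1/2$. Then $\mathbb E\,v(s)\le\frac12\log t$, and hence
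\[
\log\norm{F(\bm x)}=v(1)\le\frac{c}{2\log(2N)}\log t .
\]

\medskip
\emph{Case (B).} We split the variables into blocks of rapidly growing size and move each block towards $\bm x$ with its own complex parameter. The main loss in the exponent is then incurred once for all blocks together. The losses that occur block by block are summable.

\emph{Step 1: Choice of the blocks.} By the assumption on $\theta$, we can fix $\kappa$ and $\lambda>1$ with
\[
\frac{\lambda^2}{\lambda^2+\alpha\gamma}<\kappa<1-\theta .
\]
For an integer $J\ge2$ and $k\ge1$, put
\[
J_k:=J^{\lambda^{k-1}},\qquad I_k:=\{j:J_k<j\le J_{k+1}\},\qquad h_k:=J_k^{-\lambda^2/\gamma},\qquad S_k:=\frac{\tau_0J_k^\alpha}{2h_k},\qquad w_k^*:=\frac1{h_k}.
\]
For the first $J$ variables put $S_0:=\tau_0J/4$ and $w_0^*:=-1$. Let $\omega_k:=|w_k^*|\,S_k^{-\kappa}$ for $k\ge0$. For $k\ge1$ we have
\[
\#I_k\,h_k^\gamma\le J_k^{\lambda-\lambda^2}\qquad\text{and}\qquad\omega_k=(2/\tau_0)^\kappa J_k^{-b},\quad b:=\kappa\Big(\alpha+\frac{\lambda^2}\gamma\Big)-\frac{\lambda^2}\gamma>0 .
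\]
Since $\log J_k=\lambda^{k-1}\log J$, the three series $\sum_{k\ge1}\#I_k\,h_k^\gamma$, $\sum_{k\ge0}\omega_k$ and $\sum_{k\ge0}1/\log S_k$ converge for large $J$ and tend to zero as $J\to\infty$. Fix $J$ so large that the first series is at most one, that $h_k\le1/2$, $S_k\ge2$ and $\omega_k<1$ for all $k$, and that
\begin{equation}\label{eq:theta1}
\theta_1:=(1-\kappa)\prod_{k=0}^\infty\frac{1-\omega_k}{1+\omega_k}\Big(1+\frac3{\log S_k}\Big)^{-1}>\theta .
\end{equation}
This choice depends only on $\theta$, $\alpha$ and $\tau_0$.

\emph{Step 2: A random polydisc through $\bm x$.} Fix $\bm x\in\Gamma$ with $F(\bm x)\ne0$, and choose $K$ with $N\le J_{K+1}$. For $\bm w=(w_0,\dots,w_K)$ and $j\le N$ define
\[
z_j(\bm w):=\begin{cases}x_j+J^{-1}(1+w_0)(Y_j-x_j),&j\le J,\\ Y_j+h_kw_k(x_j-Y_j),&j\in I_k .\end{cases}
\]
Suppose that $|w_k|<S_k$ for all $k$. Then $|z_j-x_j|<4S_0/J=\tau_0\le\tau_j$ for $j\le J$, and $|z_j-Y_j|<\tau_0J_k^\alpha\le\tau_j$ for $j\in I_k$. Hence $v(\bm w):=\log\norm{F(\bm z(\bm w))}$ is plurisubharmonic and nonpositive on this polydisc. Moreover, $\bm z(\bm w^*)=\bm x$.

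\emph{Step 3: From $\bm x$ to real values of $\bm w$.} For $r<1$, let $M(r)$ be the mean of $v$ over the torus $\{|w_k|=S_k^r,\ k=0,\dots,K\}$. The Poisson kernel of the disc of radius $S_k^\kappa$ at the point $w_k^*$ is at least $(1-\omega_k)/(1+\omega_k)$. Since $v\le0$, the Poisson inequality in each variable gives
\begin{equation}\label{eq:B1}
\log\norm{F(\bm x)}=v(\bm w^*)\le\prod_{k=0}^K\frac{1-\omega_k}{1+\omega_k}\ M(\kappa).
\end{equation}
The mean of $v(S_0^\zeta e^{i\phi_0},\dots,S_K^\zeta e^{i\phi_K})$ over the angles is a subharmonic function of $\zeta$ on $\{\operatorname{Re}\zeta<1\}$, and it equals $M(\operatorname{Re}\zeta)$. It is not identically $-\infty$ by~\eqref{eq:B1}. Therefore $M$ is finite and convex. As $M\le0$, we get $M(\kappa)\le(1-\kappa/r)M(0)$ for $\kappa<r<1$, and so
\begin{equation}\label{eq:B2}
M(\kappa)\le(1-\kappa)M(0).
\end{equation}
Finally, Lemma~\ref{lem:sub}(i), applied in one variable after the other, yields
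\begin{equation}\label{eq:B3}
M(0)\le\prod_{k=0}^K\Big(1+\frac3{\log S_k}\Big)^{-1}\int_{[0,1]^{K+1}}v(\bm w)\,d\bm w .
\end{equation}
The integral is nonpositive. Thus \eqref{eq:theta1}--\eqref{eq:B3} imply, for every value of $\bm Y$,
\begin{equation}\label{eq:B4}
\log\norm{F(\bm x)}\le\theta_1\int_{[0,1]^{K+1}}v(\bm w)\,d\bm w .
\end{equation}

\emph{Step 4: Averaging over $\bm Y$.} For $\bm w\in[0,1]^{K+1}$, the point $\bm z(\bm w)$ has the form considered in Lemma~\ref{lem:move}, with $1-s_j\in[1/J,1]$ for $j\le J$ and $s_j\le h_k$ for $j\in I_k$. It lies in $A$ with probability at most $C_0J^{3J/2}\sqrt\beta$. Choose $\beta$ so that this is at most $1-\theta/\theta_1$. Then $\mathbb E\,v(\bm w)\le(\theta/\theta_1)\log t$. Taking expectations in~\eqref{eq:B4} gives $\norm{F(\bm x)}\le t^\theta$.

\medskip
\emph{Case (C).} Choose $R\ge2$ with $\log\Lambda\le\frac\eta8\log R$, and $J$ with $\tau_j>R$ for $j>J$. Write $\y=(\y',\y'')$, where $\y'$ consists of the variables with $j\le J$. By Cauchy's estimate for $\zeta\mapsto F(\bm z',\zeta\y'')$ on $|\zeta|\le R$, the part of $F$ that is homogeneous of degree $i$ in $\y''$ is bounded by $R^{-i}$. This holds also for complex $\bm z'$ with $\dist(z_j,[-1,1])<\tau_j$. The sum of these parts over $i\le r:=\lceil\log(1/\eps)/\log R\rceil$ is thus bounded by $2$, and it differs from $F$ by at most $\eps$.

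The Chebyshev series of this sum in $\y'$ converges geometrically, with constants that depend only on $\tau_1,\dots,\tau_J$. Truncating it, we obtain a polynomial $P$ with $\norm{F-P}_{L^\infty}\le2\eps$. It has total degree at most $r$ in $\y''$ and degree at most $k\le C\log(2/\eps)$ in each variable of $\y'$. Write $P=\sum_{\bm\nu}L_{\bm\nu}(\y')P_{\bm\nu}(\y'')$ with tensorized orthonormal polynomials $L_{\bm\nu}$. Lemma~\ref{lem:hyper} gives
\[
\norm{P}_{L^4}\le\sum_{\bm\nu}\norm{L_{\bm\nu}}_{L^\infty}\Lambda^r\norm{P_{\bm\nu}}_{L^2}\le C(k+1)^{4J}\Lambda^r\norm{P}_{L^2}\le C\eps^{-\eta/4}\norm{P}_{L^2}.
\]
If $\norm{F}_{L^2}\le\eps$, there is nothing to prove. Otherwise it follows that $\norm{F}_{L^4}\le C'\eps^{-\eta/4}\norm{F}_{L^2}$ with $C'\ge1$, and
\[
\norm{F}_{L^2}^2\le t^2+\rho(A)^{1/2}\norm{F}_{L^4}^2\le t^2+C'^2(\beta\eps^{-\eta})^{1/2}\norm{F}_{L^2}^2 .
\]
For $\beta=\eps^\eta/(4C'^4)$ we conclude that $\norm{F}_{L^2}\le\sqrt2\,t$.
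\end{proof}

\subsection{Convergence of the parametric error}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $u\in\cA$, $0<\eps\le1$ and $0<p<1$. Let $(\beta,\theta,q)$ be admissible at level $\eps$, and put $T:=96\,\eps/\sqrt{p\beta}$. Suppose that the snapshots satisfy~\eqref{eq:tol} and that
\[
m\ge C\beta^{-1}\big(n\log(2/\beta)+B+\log(2/p)\big),
\]
where $n\ge1$, $B\ge0$ and $C$ is a suitable absolute constant. Then each of the following statements holds with probability at least $1-p$.
\begin{itemize}
\item[(i)] If $\delta_n\le\eps$, the POD space satisfies $\norm{\dist(u,W_n)}_{L^q}\le2T^\theta$. Here $B=0$ suffices.
\item[(ii)] If $\cL$ is an $(n,B)$-library with $\sigma_\cL\le\eps$, then $\norm{u-u_\cL}_{L^q}\le4T^\theta$.
\end{itemize}
\end{theorem}
\begin{proof}
In case (i), let $h_*$ be the orthogonal projection of $u$ onto a space $W_*$ that attains $\delta_n$. Let $\cF_*$ be the span of the coordinate functions of $h_*$. In case (ii), let $h_*\in\cF_*\otimes V$ attain $\sigma_\cL$. In both cases $\dim\cF_*\le n$ and $\norm{u-h_*}_{L^2}\le\eps$, and neither $h_*$ nor $\cF_*$ depends on the points.

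By Markov's inequality, $\norm{u-h_*}_m^2\le2\eps^2/p$ with probability at least $1-p/2$. On this event
\[
\norm{U-h_*}_m\le\eps':=3\eps/\sqrt p .
\]
Put $t:=T/2=16\eps'/\sqrt\beta$. Chebyshev's inequality gives
\begin{equation}\label{eq:cheb}
\rho\big(\norm{u-h_*}>t\big)\le\beta/8 .
\end{equation}

(i) Apply Lemma~\ref{lem:sample} to $\cF_*$ with $\beta/4$ and $p/2$. Let $Q$ be the orthogonal projection onto $W_n^\perp$. Since $h_*$ takes its values in $W_*$, the definition of $W_n$ gives $\norm{QU}_m\le\norm{U-h_*}_m\le\eps'$. Hence $\norm{Qh_*}_m\le2\eps'$. Although $Q$ depends on the points, $Qh_*$ always belongs to $\cF_*\otimes V$. The lemma therefore yields
\[
\rho\big(\norm{Qh_*}>t\big)\le\frac\beta4+\frac{32\eps'^2}{t^2}=\frac{3\beta}8 .
\]
Together with~\eqref{eq:cheb}, this shows
\begin{equation}\label{eq:quantile}
\rho\big(\dist(u,W_n)>T\big)=\rho\big(\norm{Qu}>T\big)\le\beta/2 .
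\end{equation}
Since $Qu\in\cA$ and $T\ge\eps$, admissibility gives the claim.

(ii) Apply Lemma~\ref{lem:sample} to each of the spaces $\cF+\cF_*$, $\cF\in\cL$, with $\beta/4$ and $pe^{-B}/2$, and take a union bound. By the definition of $h_\cL$, we have $\norm{h_\cL-h_*}_m\le2\norm{U-h_*}_m\le2\eps'$. As in (i), it follows that
\[
\rho\big(\norm{u-h_\cL}>T\big)\le\beta/2 .
\]
Thus $u$ itself is a possible choice in~\eqref{eq:repair}, and so $u_\cL$ satisfies~\eqref{eq:repair}. The function $F:=(u-u_\cL)/2$ belongs to $\cA$ and satisfies $\rho(\norm{F}>T)\le\beta$. Admissibility gives the claim.
\end{proof}

\begin{corollary}\label{cor:main}
Let $u\in\cA$, $0<\eps\le1$, $0<p<1$, and assume~\eqref{eq:tol}. Suppose either that $\delta_n\le\eps$, $B=0$ and $\operatorname{err}:=\dist(u,W_n)$, or that $\sigma_\cL\le\eps$ for an $(n,B)$-library and $\operatorname{err}:=\norm{u-u_\cL}$. Put $n':=n+B+\log(2/p)$. With probability at least $1-p$,
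\begin{align*}
&\text{\rm(A)}&m&\ge Cn'&&\Longrightarrow&\norm{\operatorname{err}}_{L^\infty}&\le C\big(\eps/\sqrt p\big)^{c/\log(2N)},\\
&\text{\rm(B)}&m&\ge Cn'&&\Longrightarrow&\norm{\operatorname{err}}_{L^\infty}&\le C\big(\eps/\sqrt p\big)^{\theta},\qquad 0<\theta<\tfrac{\alpha}{\alpha+1/\gamma},\\
&\text{\rm(C)}&m&\ge C\eps^{-\eta}n'&&\Longrightarrow&\norm{\operatorname{err}}_{L^2}&\le C\eps^{1-\eta}/\sqrt p,\qquad \eta>0 .
\end{align*}
In {\rm(A)}, $C$ is absolute and $c$ depends only on $\tau_0$. In {\rm(B)}, $C$ depends only on $\theta$, $\alpha$ and $\tau_0$. In {\rm(C)}, $C$ depends only on $\eta$ and $\bm\tau$.
\end{corollary}
\begin{proof}
Insert the triples of Theorem~\ref{thm:prop} into Theorem~\ref{thm:main}. In case (C), use $\eta/2$ in place of $\eta$ to absorb the factor $\log(2/\beta)$.
\end{proof}

\begin{remark}[Rates in terms of the number of solves]\label{rem:rates}
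Fix $p$ and consider problem~\eqref{eq:pde}.
\begin{itemize}
\item Suppose that $\delta_n\lesssim n^{-r}$. Case (C) with $\eps\simeq n^{-r}$ gives $\norm{\operatorname{err}}_{L^2}\lesssim m^{-r'}$ for every $r'<r$. Hence no way of choosing the points, adaptive or not, gives the span of the snapshots a better algebraic rate. In the same way, by Example~\ref{ex:lib}, every algebraic rate of the sparse grids considered there is attained non-intrusively from random points, up to an arbitrarily small loss.
\item Suppose that $\delta_n\lesssim\exp(-cn^r)$. In case (B) we get $\norm{\operatorname{err}}_{L^\infty}\lesssim\exp(-c'm^r)$ with the same $r$.
\item Case (A) needs no decay of the $a_j$. If $\delta_n\le C\exp(-c(n/N)^r)$ with constants independent of $N$, then $O\big(N(\log(2N)\log(2/\eps))^{1/r}\big)$ random snapshots give accuracy $\eps$ at every point of the $N$-dimensional cube.
\end{itemize}
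Some regularity is necessary. If $u$ equals a fixed unit vector on a set of measure $1/(2m)$ and vanishes elsewhere, then $\delta_1=0$. Yet all $m$ snapshots vanish with probability at least $1/2$, and the mean-square error is then $(2m)^{-1/2}$.
\end{remark}

\subsection{Optimality of the exponent}
A \emph{sampling rule} chooses each point $\y^i\in\Gamma$ as a measurable function of the previous points, of the exact snapshots at these points, and of an independent source of randomness.

\begin{proposition}\label{prop:lower}
Let $\tau_j=\tau_0j^\alpha$ with $\alpha\ge0$. Let $m,M\in\N$ with $256m\le M\le N/2$, and put $R:=1+\tau_0(2M)^\alpha$. For every sampling rule there is a map $u\in\cA$ such that $u(\Gamma)$ lies within distance $4R^{-1}\sqrt{m/M}$ of a one-dimensional subspace, while
\[
\max_{\y\in\Gamma}\dist\big(u(\y),\operatorname{span}\{u(\y^1),\dots,u(\y^m)\}\big)\ge\frac1{8R}
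\]
with probability at least $1/2$.
\end{proposition}
\begin{proof}
For $\y\in\Gamma$ write $\bar\y:=(y_{M+1},\dots,y_{2M})$. Put $b:=8\sqrt{m/M}\le1/2$. For a standard Gaussian vector $\bm\xi\in\R^M$ define the linear map
\[
u_{\bm\xi}(\y):=\frac1{2R}\Big(\frac{\bm\xi\cdot\bar\y}{M},\ \frac{b\,\bar\y}{\sqrt M}\Big)\in\R^{1+M}.
\]
On $\Gamma$ it lies within $b/(2R)$ of the first coordinate axis. If $|\bm\xi|_1\le M$, then $u_{\bm\xi}\in\cA$, because $|z_j|\le R$ on $\Sigma$ for $j\le2M$.

Run the rule on $u_{\bm\xi}$. Let $Z$ be the span of $\bar\y^1,\dots,\bar\y^m$ and $P_Z$ the orthogonal projection onto $Z$. The rule learns about $\bm\xi$ only the numbers $\bm\xi\cdot\bar\y^i$. Given the first $i$ of them, the component of $\bm\xi$ orthogonal to $\bar\y^1,\dots,\bar\y^i$ is still standard Gaussian. Hence $\mathbb E|P_Z\bm\xi|^2\le m$, and $|P_Z\bm\xi|\le2\sqrt m$ with probability at least $3/4$. The variable $|\bm\xi|_1$ has mean $\sqrt{2/\pi}\,M$ and variance $(1-2/\pi)M$. Since $M\ge256$, it lies in $[M/2,M]$ with probability at least $3/4$.

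Suppose that both events occur, and take $\y\in\Gamma$ with $\bar\y=\operatorname{sign}\bm\xi$. Every combination of the snapshots is the value of the linear map at some $\bm w\in Z$. Its distance from $u_{\bm\xi}(\y)$, multiplied by $2R$, is at least
\[
\max\Big\{\frac{|\bm\xi|_1-\bm\xi\cdot\bm w}{M},\ \frac{b|\bm w|}{\sqrt M}-b\Big\}.
\]
If $\bm\xi\cdot\bm w\le M/4$, the first term is at least $1/4$. Otherwise $|\bm w|\ge M/(8\sqrt m)$, and the second term is at least $1-b\ge1/2$. So, with joint probability at least $1/2$, we have $u_{\bm\xi}\in\cA$ and the stated lower bound. Fubini's theorem provides a fixed $\bm\xi$ with the required properties.
\end{proof}

\begin{remark}
Let $\alpha>0$ and $N=\infty$, fix $m$, and let $M\to\infty$. In Proposition~\ref{prop:lower}, both $\delta_1$ and the Kolmogorov $1$-width are $O(M^{-\alpha-1/2})$, while the error is at least of order $M^{-\alpha}$. Thus no sampling rule satisfies the estimate for $W_n$ in Corollary~\ref{cor:main}(B) on $\cA$ with
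\[
\theta>\frac{\alpha}{\alpha+1/2}.
\]
Independent points with $\gamma=2$ reach every smaller exponent. Likewise, $\alpha=0$ and $N=2M$ show that the order $1/\log N$ of the exponent in (A) is optimal among estimates whose constants do not depend on $N$.
\end{remark}

\section{Convergence of the fully discrete algorithm}\label{sec:full}
In this section, $u$ solves~\eqref{eq:pde} and $\bm\tau$ satisfies~\eqref{eq:tau}.

\subsection{Reliability and number of solves}
Let $n(\eps):=\min\{n\ge1:\delta_n\le\eps\}$. No approximation of the form $\sum_k\varphi_k(\y)v_k$ reaches the accuracy $\eps<\norm{u}_{L^2}$ with fewer terms.

\begin{theorem}\label{thm:algo}
Let $(\beta,\theta,q)$ be admissible at level $\eps$. Algorithm~\ref{algo} terminates almost surely. With probability at least $1-p$, its output satisfies
\[
\norm{\dist(u,W)}_{L^q}\le2\big(274\,\eps/\sqrt\beta\big)^\theta .
\]
The expected number of finite element solves is at most $C\,n(\eps)\,\beta^{-1}\log(2/\beta)\log(2/p)$, where $C$ is an absolute constant.
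\end{theorem}
\begin{proof}
For $C_1$ large, $m_\ell$ satisfies the condition of Theorem~\ref{thm:main} with $n=2^\ell$, $B=0$ and failure probability $1/8$, and also $e^{-\beta m_\ell/32}\le p\,2^{-\ell-3}$. Consider step $\ell$ and condition on $W$, which is independent of the test points.

Suppose first that $\rho(\dist(u,W)>T+2\eps)>\beta$. Every test point in this set is counted in Line~7. By Chernoff's inequality, the algorithm stops with probability at most $e^{-\beta m_\ell/32}$. Summing over $\ell$, the probability of ever returning such a space is at most $p$. Every other space satisfies the error estimate, by admissibility and because $T+2\eps\le274\eps/\sqrt\beta$.

Now let $2^\ell\ge n(\eps)$. Since $96\sqrt8\le272$, estimate~\eqref{eq:quantile} shows that $\rho(\dist(u,W)>T)\le\beta/2$ with probability at least $7/8$. Only test points in this set can be counted in Line~7. By Chernoff's inequality, the algorithm then stops with probability at least $1-e^{-\beta m_\ell/24}\ge7/8$. So each such step is the last one with conditional probability at least $3/4$. If $\ell_0$ is the first such step, the expected number of solves is at most
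\[
2\sum_{\ell\le\ell_0}m_\ell+2\sum_{\ell>\ell_0}4^{\ell_0-\ell}m_\ell\le Cm_{\ell_0},
\]
and $2^{\ell_0}\le2n(\eps)$.
\end{proof}

\subsection{Convergence with a single mesh}
All meshes are conforming refinements of an admissible initial mesh $\TT_{\rm init}$ by newest-vertex bisection. Let $V(\TT)\subset V$ be the space of continuous piecewise affine functions, and let $u_\TT(\y)\in V(\TT)$ be the Galerkin solution. For a simplex $E$ put
\[
e_E(\y):=\min_{\bm c\in\R^d}\norm{\nabla u(\y)-\bm c}_{L^2(E)} .
\]
By a theorem of Veeser~\cite{Vee},
\begin{equation}\label{eq:veeser}
\sum_{E\in\TT}e_E(\y)^2\le\dist\big(u(\y),V(\TT)\big)^2\le C\sum_{E\in\TT}e_E(\y)^2,
\end{equation}
where $C$ depends only on $\TT_{\rm init}$. The coarsest common refinement, or \emph{overlay}, of meshes $\TT_1,\dots,\TT_K$ is a conforming mesh with at most $\sum_i\#\TT_i$ elements~\cite{CKNS}.

The mesh $\TT_*$ in the next theorem may be a very fine uniform mesh. It is used only in the analysis.

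\begin{theorem}\label{thm:mesh}
Let $0<\eps\le1$, and let $\TT_*$ be a mesh with $M$ elements such that $\dist(u(\y),V(\TT_*))\le\eps$ for all $\y\in\Gamma$. Let $(\beta,\theta,q)$ be admissible at level $\eps/\sqrt M$. Draw $K\ge\beta^{-1}\log(2M/p)$ independent points $\y^i$ from $\rho$. With probability at least $1-p$, every mesh $\TT$ with $\max_{i\le K}\dist(u(\y^i),V(\TT))\le\eps$ satisfies
\[
\norm{u-u_\TT}_{L^q}\le C\,M^{(1-\theta)/2}\big(\sqrt K\,\eps\big)^\theta,
\]
where $C$ depends only on $\TT_{\rm init}$ and $a_{\max}/a_{\min}$.
\end{theorem}
\begin{proof}
Let $\cE$ consist of the elements of $\TT_*$ and all their ancestors, so that $\#\cE\le2M$. For $E\in\cE$ let
\[
t_E:=\min\{t\ge0:\rho(e_E>t)\le\beta\},\qquad t_E':=\max\{t_E,\eps/\sqrt M\}.
\]
The function $e_E$ is the norm of the image of $u$ under a linear contraction. Admissibility therefore gives $\norm{e_E}_{L^q}\le2(t_E')^\theta$.

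By the choice of $t_E$ we have $\rho(e_E\ge t_E)\ge\beta$. Hence, with probability at least $1-2Me^{-\beta K}\ge1-p$, for every $E\in\cE$ there is an $i$ with $e_E(\y^i)\ge t_E$. On this event, the first inequality in~\eqref{eq:veeser} shows that every mesh $\TT$ as in the statement satisfies
\[
\sum_{E\in\TT\cap\cE}(t_E')^2\le\sum_{i=1}^K\sum_{E\in\TT}e_E(\y^i)^2+2\eps^2\le3K\eps^2 .
\]
H\"older's inequality yields
\[
\sum_{E\in\TT\cap\cE}\norm{e_E}_{L^q}^2\le4(2M)^{1-\theta}(3K\eps^2)^\theta .
\]
Each $E\in\TT\setminus\cE$ is contained in an element of $\TT_*$. Therefore
\[
\sum_{E\in\TT\setminus\cE}e_E(\y)^2\le\sum_{E\in\TT_*}e_E(\y)^2\le\eps^2\qquad\text{for all }\y\in\Gamma .
\]
The claim follows from the second inequality in~\eqref{eq:veeser}, C\'ea's lemma and the triangle inequality in $L^{q/2}$.
\end{proof}

\begin{corollary}\label{cor:mesh}
Suppose that uniform refinement converges at some algebraic rate, uniformly in $\y$. Suppose also that there are meshes $\TT_{\y}(\eps)$, depending measurably on $\y$, with
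\begin{equation}\label{eq:rate-s}
\dist\big(u(\y),V(\TT_{\y}(\eps))\big)\le\eps\qquad\text{and}\qquad\int_\Gamma\#\TT_{\y}(\eps)\,d\rho(\y)\lesssim\eps^{-1/s}.
\end{equation}
Let $\eta>0$ and $0<p<1/2$. There is a number $K\lesssim\eps^{-\eta}$ such that the overlay $\TT$ of these meshes at $K$ random points satisfies
\[
\#\TT\lesssim K\eps^{-1/s}\qquad\text{and}\qquad\norm{u-u_\TT}_{L^2}\lesssim\eps^{1-\eta}
\]
with probability at least $1-2p$. If $N$ is finite, or if $\norm{a_j}_{L^\infty(D)}$ decays faster than any power of $j$, the same holds in $L^\infty$ with $K\lesssim\log(2/\eps)$. The hidden constants do not depend on $\eps$.
\end{corollary}
\begin{proof}
By assumption we can take $M\lesssim\eps^{-b}$ in Theorem~\ref{thm:mesh}, for some $b>0$. For the first statement, use Theorem~\ref{thm:prop}(C) with $\eta$ replaced by $\eta/(2+b)$. For the second, use Theorem~\ref{thm:prop}(B) with $\theta$ so close to one that $\theta-b(1-\theta)/2>1-\eta$, and with $\alpha$ correspondingly large. The bound on $\#\TT$ follows from~\eqref{eq:rate-s} and Markov's inequality.
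\end{proof}

Thus one common mesh attains every rate $s'<s$, where $s$ is the rate of meshes adapted to each parameter value separately. This is consistent with the good performance of the single mesh algorithm observed in~\cite{FS}.

\subsection{Cost of the algorithm}
Suppose that $\delta_n\lesssim n^{-r}$ and that the meshes of the deterministic solver satisfy~\eqref{eq:rate-s}. Whether a step of Algorithm~\ref{algo} is executed does not depend on the points drawn in that step. Theorem~\ref{thm:algo} in case (C) therefore shows that the mean-square accuracy $\eps$ is reached with
\[
O\big(\eps^{-1/r-1/s-\eta}\big)
\]
finite element unknowns in total and in expectation, for every $\eta>0$. The finite element tolerance is not divided by a Lebesgue constant. In addition, step $\ell$ needs $O(m_\ell^2)$ inner products of snapshots and one symmetric eigenvalue problem of size $m_\ell$. Each inner product involves the overlay of only two meshes.

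Since $u_\TT\in\cA$ for every mesh, Theorem~\ref{thm:main} also applies to $(u_\TT-u_{\TT'})/2$. Random points may therefore be used on each level of a multilevel scheme.

For the non-intrusive approximation $u_\cL$, our estimates concern only the number of PDE solves. The search over a large library and the correction~\eqref{eq:repair} are nonconvex problems, and we make no claim about their cost.

\section{Conclusion}
We have compared collocation at independent random points with the best approximation of the individual solution, and proved the following.
\begin{itemize}
\item $O(n)$ random snapshots attain a power $\theta$ of the best $n$-dimensional error, uniformly in the parameter and also for infinitely many parameters. An analogous estimate holds non-intrusively for every finite library (Corollary~\ref{cor:main}).
\item The threshold $\theta=\alpha/(\alpha+1/2)$ cannot be exceeded on the class $\cA$ by any rule that selects points from the snapshots (Proposition~\ref{prop:lower}).
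\item In the mean square, adaptively chosen points and parameter-dependent meshes do not improve algebraic rates (Remark~\ref{rem:rates} and Corollary~\ref{cor:mesh}).
\end{itemize}
These are statements about rates. The oversampling constant obtained in case (B) is very large when $\theta$ is close to its limit, so adaptivity may well pay off at moderate accuracy. The lower bound is proved for the class $\cA$ and not within problem~\eqref{eq:pde}, and it does not apply to rules that evaluate the residual of the PDE. For the uniform density, we do not know whether the exponent $\alpha/(\alpha+1)$ can be raised to $\alpha/(\alpha+1/2)$. Unbounded parameters, as in lognormal models, are not covered.

\end{document}
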